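\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\sgn{sgn}
\newcommand\norm[1]{\left\| {#1} \right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{example}[thm]{Example}

\title[Random weaves]{An entropy estimate for the volumes of random weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weave is a link in the thickened torus lying over a rectangular grid. When
its crossings are chosen by tossing a biased coin, we show that the volume of
its complement is comparable to the total entropy of the tosses. The constants
depend neither on the size of the grid nor on the bias.
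\end{abstract}

\maketitle

\section{Introduction}
Draw $m$ horizontal and $n$ vertical closed geodesics on a square torus and
decide, at each crossing, which strand passes on top. The result is a link $W$
in the thickened torus, called an \emph{$m\times n$ weave}. It is recorded by
an $m\times n$ matrix with a $1$ wherever the vertical strand is on top and a
$0$ elsewhere. We write $\Vol(W)$ for the total volume of the hyperbolic pieces
of its complement.

The zero matrix gives volume zero, while the checkerboard matrix gives a
manifold built from $mn$ regular ideal octahedra \cite{CKP}. Yoshida \cite{Y}
studied the hyperbolicity of weaves in general, and asked how their volumes are
distributed when $m$ and $n$ are large \cite[Question 5.2]{Y}. The standard
estimates are poorly suited to this question. Those of Brock \cite{B} and of
Cremaschi, Rodr\'iguez-Migueles and Yarmola \cite{CRY} compare volume with
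distance in the pants graph of a surface, but their constants depend on the
surface, which here grows with $n$. The theorem of Agol, Storm and Thurston
\cite{AST} is uniform. However, applied to the annuli containing the horizontal
strands, it gives at most a constant times the number of $1$'s.

We find the order of magnitude of the volume, down to the density at which a
row has a bounded number of $1$'s. Let $H(p)=-p\log p-(1-p)\log(1-p)$, where
all logarithms are to base $2$.

\begin{thm}\label{thm:main}
There are constants $c,C>0$ with the following property. Let $m\geq n\geq 8$
and $4/n\leq p\leq 1-4/n$, and let $W$ be the $m\times n$ weave whose entries
are independently equal to $1$ with probability $p$. Then, with probability at
least $1-C/m$,
\begin{equation}\label{eq:main}
c\,mn\,H(p)\;\leq\;\Vol(W)\;\leq\;C\,mn\,H(p).
\end{equation}
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} answers the question only up to multiplicative
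constants. We obtain no limit law, and we do not settle Yoshida's conjecture on
the smallest $n\times n$ weave \cite[Conjecture 5.3]{Y}.
\end{rem}

For small $p$, the content of \eqref{eq:main} is that each $1$ contributes
about $\log(1/p)$ to the volume. The upper bound holds for every weave with the
given number of $1$'s, and comes from a short path in the pants graph. The
lower bound comes from an inequality for horizontal curves in $F\times S^1$
whose constant is the same for all surfaces $F$ (Theorem~\ref{thm:transfer}).
We split the curves into dyadic blocks and measure how each block interleaves
with its neighbour. The contributions of different scales then add up, because
each simplex of a fundamental cycle can account for only one of them.

\begin{rem}
This method of charging comes from lower bounds for data structures, namely
Wilber's first bound for binary search trees \cite{W} and the argument of
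P\u{a}tra\c{s}cu and Demaine for partial sums \cite{PD}. That a simplex
contributes rank one to a cup product is the idea behind the usual bound for
Betti numbers by integral simplicial volume \cite[Example 14.28]{L}. Sleator,
Tarjan and Thurston \cite{STT} related binary trees to hyperbolic volume.
\end{rem}

\begin{rem}
The number of $1$'s does not determine the volume, even coarsely.
Example~\ref{exa:perm} gives two explicit $n\times n$ permutation matrices with
volumes $O(n)$ and of order $n\log n$.
\end{rem}

In Section~\ref{sec:background} we describe a weave as a family of curves on a
planar surface. The upper bound is proved in Section~\ref{sec:upper} and the
general inequality in Section~\ref{sec:transfer}. In Section~\ref{sec:random}
we apply the latter to weaves and deduce Theorem~\ref{thm:main}.

\section{Background: Weaves as horizontal curves}\label{sec:background}
Let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and
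octahedron. For a compact oriented $3$-manifold $M$ with toral or empty
boundary, $\norm{M}$ denotes the simplicial volume relative to $\partial M$.
When $M$ is irreducible, $v_3\norm{M}$ is the total volume of its hyperbolic
pieces. Seifert fibred spaces, including solid tori, have simplicial volume
zero, and simplicial volume is subadditive under gluing along tori
\cite{G,S,T}. In particular, it does not increase under Dehn filling.

We will also use the following theorem of Fauser, L\"oh, Moraschini and
Quintanilha.

\begin{thm}[\cite{FLMQ}]\label{thm:stable}
Let $M$ be a compact, connected, oriented, aspherical $3$-manifold with toral
or empty boundary. For every $\eps>0$ there is a finite cover of $M$, of some
degree $d$, with an integral relative fundamental cycle of $\ell^1$-norm at
most $(\norm{M}+\eps)d$.
\end{thm}

The cycle lifts to any further finite cover, where the same bound holds with
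the new degree.

Now let $W$ be an $m\times n$ weave with $n\geq2$. Straighten its vertical
strands so that they lie at height zero. Their exterior is $\Sigma\times S^1$,
where $\Sigma$ is the annulus $S^1\times[-1,1]$ with $n$ holes along its
midline. We number the holes $1,\dots,n$ like the columns of the matrix.

For $A\subseteq\{1,\dots,n\}$, let $\gamma(A)$ be the curve that runs once
around $\Sigma$, passing below the holes in $A$ and above the others. We
identify the $j$th row with the set $A_j$ of columns in which it has a $1$.
Writing $S^1=\R/m\Z$, the $j$th horizontal strand is
$\gamma(A_j)\times\{j-\frac12\}$.

\section{Paths in the pants graph and the upper bound}\label{sec:upper}
A \emph{move} on a pants decomposition of $\Sigma$ replaces one curve by a
curve which meets it twice and misses the others. Consider a closed path of
$\ell$ moves such that no curve belongs to all of its decompositions. Remove
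from $\Sigma\times S^1$ the curves introduced by the moves, placed in order at
successive levels. Agol \cite[Lemma 2.3]{A} showed that the result is
hyperbolic of volume $2v_8\ell$.

Let $T$ be a binary tree whose leaves are $1,\dots,n$, in this order. For each
internal vertex $v$, take the boundary of a rectangle containing the holes
below $v$ in $T$, and call this curve $v$ as well. These curves form a pants
decomposition $P_T$ of $\Sigma$. Given $A$, we say that $v$ is \emph{mixed} if
some, but not all, of its leaves belong to $A$.

\begin{lem}\label{lem:moves}
Suppose that $T$ has $\mu\geq1$ mixed vertices. Then $P_T$ is within $3\mu+1$
moves of a decomposition containing $\gamma(A)$.
\end{lem}
\begin{proof}
Push the holes in $A$ up and the others down, so that $\gamma(A)$ becomes the
midline. Let $v^+$ and $v^-$ be the boundaries of rectangles containing the
upper and the lower holes of $v$, when there are any. We treat the mixed
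vertices from the leaves to the root. After $v$ is treated, the curves $v$,
$v^+$ and $v^-$ will bound a pair of pants of the decomposition.

Let $l$ and $r$ be the children of $v$. If both are mixed, then
$l^+,l^-,r^+,r^-$ sit at the corners of a rectangle inside $v$, and the two
curves around them enclose $\{l^+,l^-\}$ and $\{r^+,r^-\}$. Taking boundaries
of convex neighbourhoods, we make the three moves
\[
\{r^+,r^-\}\to\{l^+,l^-,r^+\},\quad
\{l^+,l^-\}\to\{l^+,r^+\},\quad
\{l^+,l^-,r^+\}\to\{l^-,r^-\}.
\]
They produce $v^+$ and $v^-$. One move suffices if only one child is mixed,
and none is needed if neither is. Once the root has been treated, a last move
replaces it by $\gamma(A)$.
\end{proof}

\begin{prop}\label{prop:upper}
If the matrix of $W$ has $k\geq1$ entries equal to $1$, then
\[
\Vol(W)\leq 4v_8\left(3k\log\frac{mn}{k}+10k+n\right).
\]
\end{prop}
\begin{proof}
The strand of a constant row can be pushed into a collar of the top or bottom
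torus. Such strands only add Seifert fibred pieces, so we may ignore them.

Take $T$ of depth $\lceil\log n\rceil$. A row with $a_j$ entries equal to $1$
has at most $\min(2^e,a_j)$ mixed vertices at depth $e$, and hence at most
$a_j(\log(n/a_j)+3)$ in all. For each row in turn, follow the path of
Lemma~\ref{lem:moves} and then retrace it. Finally, move each curve of $P_T$
and move it back. Since $x\log(n/x)$ is concave, this closed path has length at
most
\[
\sum_j\left(6a_j\log\frac{n}{a_j}+20a_j\right)+2n
\leq 6k\log\frac{mn}{k}+20k+2n .
\]
The exterior of $W$ is a Dehn filling of the manifold that Agol associates to
this path, and the bound follows.
\end{proof}

\section{A lower bound for arbitrary surfaces}\label{sec:transfer}
Let $F$ be a closed oriented hyperbolic surface and let $c_1,\dots,c_m$ be
simple closed geodesics on it. Let $X$ be the exterior in $F\times\R/m\Z$ of
the curves $c_j\times\{j-\frac12\}$. None of them is contained in a ball, so
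$X$ is irreducible and therefore aspherical. We call $F_j=F\times\{j\}$ the
\emph{level} $j$.

For an integer $0<u<m$, let $h(u)$ be the largest power of $2$ dividing $u$,
and put $s=u-h(u)$ and $t=u+h(u)$. We say that $u$ is \emph{admissible} if
$t\leq m$. Its \emph{past curves} are then the $c_j$ with $s<j\leq u$, and its
\emph{future curves} are those with $u<j\leq t$. Every other integer $j$ with
$s<j<t$ satisfies $h(j)<h(u)$.

A \emph{barbell} is a graph embedded in $F$ which consists of two disjoint
essential loops and an arc joining them, its \emph{bar}. It is \emph{carried}
by a set of curves if its inclusion is homotopic to a map into their union. A
\emph{system of size $q$ at $u$} consists of barbells
$\Theta_1,\dots,\Theta_q$ carried by the past curves and barbells
$\Theta'_1,\dots,\Theta'_q$ carried by the future curves. We require that
$\Theta_i$ miss $\Theta'_j$ for $i\neq j$, and that $\Theta_i\cap\Theta_i'$ be
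a single transverse crossing of the two bars.

\begin{thm}\label{thm:transfer}
If there is a system of size $q(u)$ at each admissible $u$, then
\[
\norm{X}\geq\sum_u q(u).
\]
\end{thm}

We will compare two estimates for the rank of the cup product on the levels of
a finite cover of $X$.

\subsection{Planes}
A \emph{plane} is a component of the preimage of a level in the universal cover
$\tilde X$. The levels are $\pi_1$-injective, since $X$ projects to $F$, and
the planes are the edges of a tree. Each plane has a past side and a future
side, and we count the plane itself as part of its future side.

Let $P$ be a plane over an admissible level $u$. A \emph{past exit} of $P$ is a
plane over $s$ or $u$ which lies on the past side of $P$ and is not separated
from $P$ by another such plane. \emph{Future exits} are defined in the same
way, using $u$ and $t$.

\begin{lem}\label{lem:exit}
Suppose that $g\neq1$ in $\pi_1X$ preserves both $P$ and one of its past exits.
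Then the closed geodesic of $F$ representing $g$ is either a multiple of a past
curve or disjoint from all the past curves. The same holds for the future.
\end{lem}
\begin{proof}
We first consider the part $Y$ of $X$ between the levels $j-1$ and $j$, which
we call its ends. Suppose that $g$ preserves two distinct planes in the
boundary of a lift $\tilde Y$. We claim that the image of $g$ in $\pi_1F$ is
conjugate into a component of $F\setminus c_j$, and that it is conjugate to a
power of $c_j$ if the two planes cover the same end.

Cut $Y$ along the two vertical annuli over the boundary of a collar of $c_j$.
This yields one or two \emph{product pieces} and a \emph{torus piece}
homeomorphic to $T^2\times I$. The lifts of the pieces are the vertices of a
bipartite tree. A boundary plane is divided in the same way, and its tree of
pieces maps to this one locally injectively, hence onto a subtree and
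injectively.

A lifted product piece meets exactly one plane over each end. The outer
boundary of a lifted torus piece is a bi-infinite sequence of strips, which are
in turn top, vertical, bottom and vertical. Its horizontal strips lie in
distinct planes, by the injectivity just noted. Two different vertical strips
are never flanked by the same two horizontal ones. Thus the subtrees of two
distinct planes share at most one product piece, and they share none if the
planes cover the same end.

If the two subtrees meet, their intersection is bounded, so $g$ fixes one of
its vertices. If not, $g$ fixes the vertex of the first subtree nearest to the
second. That vertex is a torus piece, since a subtree which contains a product
piece contains all of its neighbours. When $g$ fixes a torus piece meeting the
first plane, it preserves the strip in which they meet, and so its image is
conjugate to a power of $c_j$. When it fixes a common product piece, the planes
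cover different ends and its image is conjugate into $F\setminus c_j$. This
proves the claim.

Now let $P'$ be the exit in the statement. The element $g$ preserves every
plane between $P$ and $P'$. Two consecutive planes of this chain bound a lift
of some $Y$ with $s<j\leq u$. If $P'$ lies over $u$, the chain turns back at
some point. There two consecutive planes cover the same end, so the geodesic is
a multiple of a past curve. If $P'$ lies over $s$, the chain passes through
every such $Y$. The geodesic then crosses no past curve, so it is a multiple of
one of them or is disjoint from them all.
\end{proof}

\subsection{A cocycle}
Let $\hat X\to X$ be a connected finite cover with group $G$, and let
$\hat F_u$ be the preimage of $F_u$, which may be disconnected. The stabilizer
$G_P$ of a plane over $u$ is the fundamental group of a component of
$\hat F_u$. A class in $H^1(\hat F_u;\Q)$ thus defines a homomorphism
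$G_P\to\Q$.

Let $\mathcal A_u$ be the space of classes which vanish on $G_P\cap G_{P'}$
whenever $P'$ is a past exit of such a plane $P$. Define $\mathcal B_u$
likewise using future exits. We write $\rho(u)$ for the rank of the pairing
\[
\mathcal A_u\times\mathcal B_u\to\Q,\qquad
(\alpha,\beta)\mapsto\langle\alpha\cup\beta,[\hat F_u]\rangle .
\]

\begin{prop}\label{prop:rank}
If $\hat X$ has a relative fundamental cycle $z$ involving $N$ singular
simplices, then $\sum_u\rho(u)\leq N$, the sum being over all admissible $u$.
\end{prop}
\begin{proof}
Fix $u$ and a plane $P$ over it. Call two points on the past side of $P$
equivalent if they are equal or lie beyond the same past exit. The stabilizer
in $G_P$ of an equivalence class is either trivial or of the form
$G_P\cap G_{P'}$. Therefore, for $\alpha\in\mathcal A_u$, there is a function
$a_P$ on the past side, constant on classes, with
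\[
a_P(gx)=a_P(x)+\alpha(g)\qquad(g\in G_P).
\]
By setting it to zero on fixed representatives of the orbits, we make it linear
in $\alpha$. We do this for one plane in each $G$-orbit and translate, so that
the differences $a_P(x)-a_P(x')$ are $G$-invariant. A class
$\beta\in\mathcal B_u$ gives functions $b_P$ on the future sides in the same
way.

Let $\sigma$ be a singular $3$-simplex of $\tilde X$. If exactly two of its
vertices lie on the past side of $P$, let $\tau$ be a permutation that puts
them first, list the permuted vertices as $x_0,x_1,y_0,y_1$, and set
\[
\omega_P(\sigma)=\sgn(\tau)\,\bigl(a_P(x_1)-a_P(x_0)\bigr)
\bigl(b_P(y_1)-b_P(y_0)\bigr).
\]
This does not depend on $\tau$. Otherwise set $\omega_P(\sigma)=0$.

The alternating cochain $\omega_P$ is a cocycle. Indeed, on a $4$-simplex with
two vertices in the past and three in the future, its coboundary is a multiple
of
\[
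\bigl(b_P(y_2)-b_P(y_1)\bigr)-\bigl(b_P(y_2)-b_P(y_0)\bigr)
+\bigl(b_P(y_1)-b_P(y_0)\bigr)=0 .
\]
The opposite case is symmetric, and in the remaining cases every term vanishes.

Let $\omega=\sum_P\omega_P$, summed over the planes over $u$. The sum is finite
on each simplex and is $G$-invariant. It vanishes on simplices in the boundary,
since no plane meets $\partial\tilde X$. So $\omega$ defines a class in
$H^3(\hat X,\partial\hat X;\Q)$.

To evaluate it, triangulate $\hat X$ so that a collar of $\hat F_u$ is the
product of an ordered triangulation of $\hat F_u$ with an interval, each prism
being cut into the usual three tetrahedra. Only one of the three has two
vertices on each side. Over a triangle $(w_0,w_1,w_2)$ it is
$(w_0^-,w_1^-,w_1^+,w_2^+)$, and it contributes
\[
\pm\bigl(a_P(w_1^-)-a_P(w_0^-)\bigr)\bigl(b_P(w_2^+)-b_P(w_1^+)\bigr).
\]
This is the Alexander--Whitney formula for the cup product of cocycles
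representing $\alpha$ and $\beta$. Tetrahedra outside the collar contribute
nothing. Hence
\begin{equation}\label{eq:cup}
\pm\langle\alpha\cup\beta,[\hat F_u]\rangle=\omega(z)
=\sum_\sigma z_\sigma\sum_P\omega_P(\tilde\sigma),
\end{equation}
where $\tilde\sigma$ is a lift of $\sigma$. Each term on the right is a linear
form in $\alpha$ times a linear form in $\beta$. So $\rho(u)$ is at most the
number of terms which are not identically zero.

It remains to show that each $\sigma$ gives at most one such term, over all $u$
and $P$. The planes that separate two vertices of $\tilde\sigma$ from the other
two form a path in the tree, and they all induce the same partition. If
$\omega_P(\tilde\sigma)\neq0$, then $P$ lies on this path. Suppose that the
path contained a plane over $s$ or $u$ on the past side of $P$. The nearest one
would be a past exit with both $x_0$ and $x_1$ beyond it, giving
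$a_P(x_0)=a_P(x_1)$. Thus the planes of the path on the past side have levels
strictly between $s$ and $u$. Similarly, those on the future side have levels
strictly between $u$ and $t$. It follows that $P$ is the unique plane of the
path at whose level $h$ is largest, so $\tilde\sigma$ determines $P$ and $u$.
\end{proof}

\subsection{Barbells in covers}
We now bound $\rho(u)$ from below.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $\eps>0$. As $\pi_1F$ is residually finite, it has a finite quotient in
which each $c_j$, and each loop of each given barbell, has order at least
$1/\eps$. Let $\hat X$ be a common finite cover of the corresponding cover of
$X$ and of the cover given by Theorem~\ref{thm:stable}, and let $d$ be its
degree. Then $\hat X$ has a relative fundamental cycle involving at most
$(\norm X+\eps)d$ simplices. Moreover, the preimage in $\hat F_u$ of any of
these curves has at most $\eps d$ components.

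Fix $u$. Let $Z_i$ and $Z'_i$ be the spaces of rational $1$-cycles on the
preimages of $\Theta_i$ and $\Theta'_i$ in $\hat F_u$. The $d$ lifts of the
crossing point index the lifts of both bars. Recording the coefficients of a
cycle on these lifts gives maps from $Z_i$ and $Z'_i$ to $\Q^d$. A vector lies
in the image exactly when its boundary has total zero on each circle over the
two loops. So each image has codimension at most $2\eps d$.

The intersection pairing of $Z_i$ with $Z'_j$ vanishes for $i\neq j$. For $i=j$
it is, up to sign, the standard scalar product on $\Q^d$. Hence the pairing
between $\bigoplus Z_i$ and $\bigoplus Z_i'$ has rank at least
$q(u)(1-4\eps)d$.

Now restrict, on both sides, to the cycles having zero intersection with every
circle over every $c_j$. This imposes at most $m\eps d$ conditions on each
side. A cycle in $\bigoplus Z_i$ is homologous to one in the preimage of the
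past curves. If it satisfies these conditions, then by Lemma~\ref{lem:exit} its
Poincar\'e dual belongs to $\mathcal A_u$. The same argument applies to
$\bigoplus Z'_i$ and $\mathcal B_u$, so
\[
\rho(u)\geq\bigl(q(u)(1-4\eps)-2m\eps\bigr)d .
\]
We sum over $u$, apply Proposition~\ref{prop:rank}, divide by $d$ and let
$\eps\to0$.
\end{proof}

\section{The lower bound for weaves}\label{sec:random}
Let $F$ be obtained from $\Sigma$ by gluing a one-holed torus to each boundary
circle. Give it any hyperbolic metric, and let $c_j$ be the geodesic isotopic
to $\gamma(A_j)$. The resulting manifold $X$ is the exterior of $W$ with
Seifert fibred spaces glued to it. Consequently,
\begin{equation}\label{eq:cap}
\Vol(W)\geq v_3\norm X .
\end{equation}

Barbells are supplied by pairs of rows. Given rows $A$ and $A'$, list in cyclic
order the columns where they differ, and label each by the row that contains
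it. We say that $A$ and $A'$ \emph{join} the columns $i<i'$ if
\begin{enumerate}
\item $i\in A\setminus A'$ and $i'\in A'\setminus A$;
\item neither row contains a column strictly between $i$ and $i'$;
\item in the cyclic list, $i$ is preceded by a label $A'$ and $i'$ is followed
by a label $A$.
\end{enumerate}
Let $\Theta(i,i')$ be the barbell made of small loops around the holes $i$ and
$i'$ and a bar arching above the holes between them.

\begin{lem}\label{lem:join}
If two rows join $i$ and $i'$, then their geodesics carry $\Theta(i,i')$.
\end{lem}
\begin{proof}
Draw $\gamma(A)$ and $\gamma(A')$ as graphs over the midline which cross once
at each change of label in the cyclic list, and nowhere else. Each lens between
them contains a hole, and the two other regions contain the ends of the
annulus. So there are no bigons in $F$, and an ambient isotopy takes the two
curves to their geodesics \cite[Proposition 1.7 and Lemma 2.9]{FM}.

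By (1)--(3), the lens around $i$ contains no other hole, and neither does the
lens around $i'$. The two lenses touch at a crossing between $i$ and $i'$,
where both curves pass above the holes. The barbell can therefore be homotoped
into the union of the boundaries of these lenses.
\end{proof}

Suppose that $i<j<i'<j'$, that two past rows of $u$ join $i$ and $i'$, and that
two future rows join $j$ and $j'$. We call such a quadruple a \emph{pattern at
$u$}. The barbells $\Theta(i,i')$ and $\Theta(j,j')$ then meet in a single
crossing of their bars. Patterns contained in disjoint intervals of columns
give disjoint barbells, so $q$ such patterns form a system of size $q$.

\begin{example}\label{exa:perm}
Let $m=n=2^r$, and let each row and each column contain a single $1$. Then any
two rows join their columns. Suppose first that row $j+1$ has its $1$ in column
$j^*+1$, where $j^*$ is obtained by reversing the $r$ binary digits of $j$. At
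each admissible $u$, the columns of the past and future rows alternate. When
$h(u)\geq2$ this gives $h(u)/2$ patterns in disjoint intervals. Each of the
$r-1$ relevant values of $h$ thus contributes $n/4$, and
\[
\Vol(W)\geq \tfrac14v_3\,n(\log n-1).
\]
By Proposition~\ref{prop:upper}, this is the correct order.

For the identity matrix, consider instead the trees consisting of a left comb
on $1,\dots,j$ and a right comb on $j+1,\dots,n$. Consecutive trees differ by
one move, and the leaves $j$ and $j+1$ have depth at most two. Using these
trees in Lemma~\ref{lem:moves} gives a closed path of length $O(n)$, so the
volume is $O(n)$.
\end{example}

Finally, we count the patterns of a random weave.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exchanging $0$ and $1$ replaces $W$ by its mirror image, so we may assume that
$p\leq1/2$. Then $H(p)$ is comparable to $p\log(1/p)$.

By Chebyshev's inequality, the matrix has at most $2pmn$ entries equal to $1$,
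except with probability at most $1/(pmn)\leq1/m$. The bound of
Proposition~\ref{prop:upper} increases with $k$ on $(0,mn]$, and $n\leq pmn$.
This gives the upper bound in \eqref{eq:main}.

For the lower bound, let $h$ be a power of $2$ with $2\leq h\leq1/p$. There are
$L=\lfloor\log(1/p)\rfloor\geq\frac12\log(1/p)$ such values. Put
$w=\lceil1/(ph)\rceil$, so that
\[
1\leq phw\leq2,\qquad pw\leq1,\qquad 4w\leq n,\qquad 2h\leq m .
\]
There are $\lfloor m/2h\rfloor\geq m/4h$ admissible $u$ with $h(u)=h$. For each
of them, choose $\lfloor n/4w\rfloor\geq phn/16$ disjoint intervals of $4w$
columns, which we call its \emph{zones}. Let $Z$ be the number of pairs
consisting of such a $u$ and one of its zones that contains a pattern at $u$,
counted over all $L$ values of $h$. By Theorem~\ref{thm:transfer} and
\eqref{eq:cap},
\[
\Vol(W)\geq v_3Z .
\]

We first bound the probability that a given zone contains a pattern. Divide the
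zone into four quarters and the past rows into two halves. The block formed by
the first half and the first quarter has $\lambda=phw/2\in[\frac12,1]$ entries
equal to $1$ on average. Since $1-p\geq4^{-p}$, it has exactly one with
probability at least $\lambda4^{-\lambda}\geq\frac18$. The same holds,
independently, for the second half and the third quarter.

Condition on these two entries, which lie in rows $A,A'$ and columns $i,i'$.
The other $6w$ entries of $A$ and $A'$ in the zone all vanish with probability
at least $4^{-6pw}\geq4^{-6}$. In that case (1) and (2) hold.

Outside the zone, the number of columns in which $A$ and $A'$ differ is
binomial, with success probability at most $\frac12$. It therefore equals one
with probability at most $\frac12$. If it is zero, then (3) holds. If it is at
least two, then (3) holds with probability $\frac14$, because the labels are
independent and uniform. Altogether, two past rows join a column of the first
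quarter to a column of the third with probability at least
$2^{-6}\cdot2^{-12}\cdot2^{-3}=2^{-21}$.

The future rows are independent of the past ones, and the same bound applies to
them for the second and fourth quarters. So a zone contains a pattern with
probability at least $2^{-42}$, and
\[
\mathbb{E}Z\geq 2^{-48}L\,pmn .
\]

Now resample a single row, and let $a$ and $a'$ be its numbers of $1$'s before
and after. For each $h$, the row is a past or future row of at most one $u$. A
pattern that uses it has one of its $1$'s in the zone. Hence $Z$ changes by at
most $L(a+a')$. As $pn\geq1$, we have $\mathbb{E}(a+a')^2\leq8(pn)^2$, and the
Efron--Stein inequality \cite{St} gives
\[
\Var Z\leq4mL^2(pn)^2 .
\]
By Chebyshev's inequality, $Z\geq\frac12\mathbb{E}Z$ except with probability
$O(1/m)$. This gives the lower bound in \eqref{eq:main}.
\end{proof}

\end{document}
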